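\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem~1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\VC{\mathbb{V}}
\def\D{\mathcal{D}}
\def\surf{\mathbf{S}}
\def\gms{\mathbf{S}^\lambda}
\def\Y{\mathbf{Y}}
\def\Stab{\operatorname{Stab}}
\def\Hom{\operatorname{Hom}}
\def\gldim{\operatorname{gldim}}
\def\gd{\operatorname{Gd}}
\def\Teich{\operatorname{Teich}}
\def\Poly{\operatorname{Poly}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

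\title[Contracting stability spaces via angles]{Contracting stability spaces of surfaces via angles of the core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D$ be the topological Fukaya category of a graded marked surface. A theorem of Qiu asserts that the sublevel sets of the global dimension function on $\Stab\D$ contract onto one another away from the values $1+w_\partial/m_\partial$ attached to the boundary components, and that the infimum of the function is one of these values. We show that this is false in positive genus: on a one-holed torus the only such value is $3$, while the infimum can be arbitrarily large.

We give short proofs of corrected statements. In genus zero, every non-empty sublevel set at a level $\ge1$ is contractible, and Qiu's contraction and his value of the infimum follow. In any genus, both hold once the boundary values are replaced by an explicit discrete set of rational numbers.

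\vskip .3cm
\noindent{\it Key words:} stability conditions, global dimension, flat surfaces, Schwarz--Christoffel formula
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Global dimension and contractibility}
The stability conditions on a triangulated category $\D$ form a complex manifold $\Stab\D$ \cite{Br}, whose homotopy type is usually hard to determine. Ikeda and Qiu \cite{IQ,Q1} attached to each $\sigma\in\Stab\D$ a number $\gldim\sigma$, the supremum of the phase differences across which semistable objects admit a non-zero morphism. The infimum $\gd\D$ of this function serves as a global dimension of $\D$. For smooth proper categories it is bounded below by the upper Serre dimension \cite{KOT}. Qiu \cite{Q2} proposed to contract $\Stab\D$ by treating $\gldim$ as a Morse function.

\subsection{The case of surfaces}
Let $\D$ be the topological Fukaya category of a graded marked surface $\gms$. A boundary component $\partial$ has $m_\partial$ marked points and winding number $w_\partial$. Put
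\[
\VC=\{1+w_\partial/m_\partial\mid w_\partial\ge0\},\qquad v=\max_\partial\,(1+w_\partial/m_\partial).
\]
Write $\Stab_{\le x}$ and $\Stab_{<x}$ for the sublevel sets of $\gldim$. The main theorem of \cite{Q2} (Theorem~1 there; we follow the arXiv version) has five parts.
\begin{itemize}
\item[(Q1)] The supremum defining $\gldim\sigma$ is always attained.
\item[(Q2)] When $\gldim\sigma\ge1$, it is the largest angle of the core of the flat surface of $\sigma$.
\item[(Q3)] When $1\le\gldim\sigma\notin\VC$, there is a locally closed real submanifold on which $\gldim$ is differentiable and has no critical point. In \cite[Thm.~5.15]{Q2} it passes through $\sigma$.
\item[(Q4)] $\Stab_{\le y}$ contracts to $\Stab_{\le x}$ whenever $1\le x<y$ and $(x,y)\cap\VC=\emptyset$.
\item[(Q5)] $\gd\D\in\VC$, unless $\surf$ is a disk.
\end{itemize}
The last three parts are false as they stand, so the theorem cannot be proved at its stated strength. We prove the following instead. A stability condition is called \emph{regular} if the largest angle of its core has a negative one-sided derivative in some direction. Let $\aleph$ be the number of marked points and
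\[
\Lambda=\{a/k\mid a\in\ZZ,\ 1\le k\le\aleph\}.
\]

\begin{thm}
Let $\gms$ be as in Section~\ref{sec:gms}.
\begin{itemize}
\item Statements \textup{(Q1)} and \textup{(Q2)} hold (Proposition~\ref{pp:angle}).
\item Suppose that $\surf$ has genus zero. If $1\le\gldim\sigma\notin\VC$, then $\sigma$ is regular. If $\max\{1,v\}\le x<y\le\infty$, then $\Stab_{\le x}$ is contractible and is a strong deformation retract of both $\Stab_{\le y}$ and $\Stab_{<y}$. Unless $\surf$ is a disk, $\gd\D=v\in\VC$ and this value is attained (Theorem~\ref{thm:planar}).
\item In any genus, $\sigma$ is regular if $1\le\gldim\sigma\notin\Lambda$. If $1\le x<y$ and $[x,y]\cap\Lambda=\emptyset$, then a complete flow retracts $\Stab_{\le y}$ onto $\Stab_{\le x}$. Moreover $\gd\D\in\Lambda$, unless $\surf$ is a disk or $\Stab\D=\emptyset$ (Theorem~\ref{thm:flow}).
\item For each $d\ge3$ there is a graded one-holed torus with $\VC=\{3\}$ and $d+1\le\gd\D\le d+2$, for which \textup{(Q3)}, \textup{(Q4)} and \textup{(Q5)} all fail (Example~\ref{ex:torus}).
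\end{itemize}
\end{thm}

In genus zero this recovers Qiu's theorem up to two unavoidable changes. In (Q4) one must exclude $y=v$, since then $\Stab_{\le x}$ is empty and $\Stab_{\le y}$ is not. In (Q3) the submanifold can be made to end at $\sigma$ (Lemma~\ref{lem:arc}), but not always to pass through it (Example~\ref{ex:annulus}). In positive genus we do not determine which elements of $\Lambda$ are really critical.

The tori above have upper Serre dimension $3$ by \cite[Thm.~2]{CES}. Chang, Elagin and Schroll ask there whether this dimension equals $\gd\D$ for every surface, and the equality is asserted in \cite{WZ}. It therefore fails in general, and holds in genus zero.

\subsection{Methods and earlier work}
The proof in \cite{Q2} invokes a classification of the categories with $\gd\D<1$, stratifies $\Stab\D$ by the pairs of objects that realise $\gldim$, and follows a flow from stratum to stratum. We use none of these steps. In genus zero, a slight thickening of the core is a polygon, and a polygon is determined by its conformal structure and its angles. An upper bound on the angles is a convex condition, and this gives contractibility. In arbitrary genus, one linear interpolation gives a bounded descent direction.

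The angle formula (Q2), and the role of cycles of boundary arcs, are due to Qiu. The description of polygons is the Schwarz--Christoffel formula in the form given by Troyanov \cite{Tr1}. Lemma~\ref{lem:stress} is modelled on the duality and lifting argument of Connelly, Demaine and Rote \cite{CDR}. The deformations in Lemma~\ref{lem:strip} are relatives of the tremors of \cite{CSW}. Qiu and Zhang \cite{QZ} contract $\Stab_{\le1}$ for Euclidean quivers, which covers the annulus with winding number zero. The levels below $1$, which we do not consider, are treated in \cite{F+}.

\section{Preliminaries}

\subsection{Stability conditions}
We use the definitions of \cite{Br} and assume the support property. For $\sigma=(Z,\mathcal P)$ put
\[
\gldim\sigma=\sup\{\phi_2-\phi_1\mid\Hom(\mathcal P(\phi_1),\mathcal P(\phi_2))\ne0\}.
\]
Each $\mathcal P(\phi)$ has finite length, so it suffices to consider morphisms between stable objects. The central charge is a local coordinate on $\Stab\D$. A tangent vector $\xi\in\Hom(K(\D),\CC)$ has norm $\|\xi\|_\sigma=\sup|\xi(E)|/|Z(E)|$, where $E$ runs over the stable objects.

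We need Bridgeland's deformation theorem in its uniform form \cite[Lem.~6.2, Thm.~7.1]{Br}, cf.\ \cite{Ba}. There is a universal $r>0$ such that the ball $\{\|Z'-Z\|_\sigma<r\}$ lifts to a neighbourhood of $\sigma$, on which all the norms are within a factor $2$ of $\|\cdot\|_\sigma$. The integral curves of a smooth vector field of bounded norm therefore exist for a uniform time. So \emph{such a field is complete}.

\subsection{Polygons}
Let $\surf$ be a compact connected surface of genus zero with $b$ boundary components. Let $R\subset\partial\surf$ be a set of $\nu$ points that meets each component, with $\nu\ge3$ if $b=1$. A \emph{polygon} is a flat metric on $\surf$, up to isotopy fixing $R$, that has no interior singularities and has geodesic boundary away from $R$. Write $\pi\vartheta_q>0$ for its angle at $q\in R$. The Teichm\"uller space $\Teich(\surf,R)$ is a cell of dimension $\nu+3b-6$.

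\begin{lemma}\label{lem:SC}
Taking the conformal structure and the angles is a homeomorphism from the space of polygons up to scale onto
\[
\Teich(\surf,R)\times\Big\{\vartheta\in\RR_{>0}^R\ \Big|\ \sum_q(1-\vartheta_q)=4-2b\Big\}.
\]
\end{lemma}
\begin{proof}
By \cite{Tr1}, a closed Riemann surface carries a conformal flat metric with any prescribed cone angles that satisfy the Gauss--Bonnet relation, and the metric is unique up to scale. Apply this to the double of $\surf$. By uniqueness the reflection is an isometry, so our map is bijective.

A polygon has a geodesic triangulation with vertex set $R$ (cf.\ \cite{Tr2}), and its $2\nu+3b-6$ edge lengths are local coordinates. A small change of these is realised by a piecewise affine map of small dilatation, so our map is continuous. Both spaces are manifolds of dimension $2\nu+3b-7$, and invariance of domain applies.
\end{proof}

\section{Topological Fukaya categories}

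\subsection{Graded marked surfaces}\label{sec:gms}
Let $\surf$ be a compact connected oriented surface of genus $g$ with $b\ge1$ boundary components. Let $\Y\subset\partial\surf$ be a set of $\aleph$ marked points that meets each component, and let $\lambda$ be a line field. As in \cite{Q2}, we assume $2g+b+\aleph-2\ge2$. The marked points cut $\partial\surf$ into \emph{boundary arcs}, which we orient with $\surf$ on their left. A component $\partial$ so oriented turns by $-\pi w_\partial$ relative to $\lambda$. One has
\begin{equation}\label{eq:PH}
\sum_\partial w_\partial=4g-4+2b
\end{equation}
(see \cite{LP}). Hence $v=\max\VC\ge1$, except for the disk, where $v<1$ and $\VC=\emptyset$.

\subsection{Stability conditions as flat surfaces}
Let $\D$ be the topological Fukaya category of $\gms=(\surf,\Y,\lambda)$ over an algebraically closed field of characteristic zero. The following is all that we use about $\D$. Parts (1) and (2) are from \cite[\S5]{HKK} and \cite{Ta}, and parts (3) and (4) are from \cite{IQZ,OPS}.

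\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item $\Stab\D$ is the space of marked flat surfaces $X$ of type $\gms$. These are complete, have transition maps $z\mapsto\pm z+c$ away from $\Y$, and have a cone point of infinite angle at each point of $\Y$. The horizontal foliation represents $\lambda$. The group $K(\D)$ is $H_1(X,\Y)$, twisted by the sign of $dz$, and central charges are periods.
\item The stable objects are the graded saddle connections and the graded closed geodesics with a rank one local system. Their phases are their directions divided by $\pi$.
\item Apart from identities, the graded morphisms between saddle connections have a basis given by their crossings and by the sectors between their ends at marked points. With gradings chosen so that a basis element has degree zero, it raises the phase by its angle divided by $\pi$. For a crossing this number lies in $(0,1)$.
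\item The Serre functor $\mathbb S$ keeps an object on a closed curve on that curve, and shifts its grading by one.
\end{enumerate}
\end{theorem}

\subsection{The core and its chains}\label{sec:core}
We recall some flat geometry from \cite[\S\S2.3--2.4]{HKK}. Fix $\sigma$, with flat surface $X$, and a maximal family of saddle connections with disjoint interiors, called \emph{edges}. Their number is bounded in terms of $(\surf,\Y)$. The edges and the triangles that they cut out form the \emph{core} $K$. It is a deformation retract of $X$, and a geodesic that leaves it never returns. If no saddle connection is horizontal, then each horizontal leaf meets $K$ in a compact segment, possibly a point or empty.

The complement of $K$ has one component for each boundary arc. Following its frontier with $K$ on the left gives a path of edges between the two ends of the arc, which we call a \emph{chain}. An edge as traversed by a chain is a \emph{side}. Thus an edge carries two triangles, or a triangle and a side, or two opposite sides. At an inner vertex of a chain $c$ the exterior angle is at least $\pi$, so $c$ only turns left. Let $\pi\beta_c\ge0$ be its total turning, and call $c$ \emph{straight} if $\beta_c=0$. The component of $X\setminus K$ along $c$ consists of a half-infinite strip on each side, a sector at each inner vertex, and a sector of infinite angle at each end.

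At $p\in\Y$ one chain ends and the next begins. The last side of the former and the first side of the latter are the two outermost saddle connections at $p$. Let $\pi\theta_p\ge0$ be the angle between them, and put
\[
\Theta=\max_{p\in\Y}\theta_p .
\]
In going round the chains of a component $\partial$, we turn by $\pi\beta_c$ along $c$ and by $\pi(1-\theta_p)$ at $p$. The total is $-\pi w_\partial$, so
\begin{equation}\label{eq:GB}
\sum_{p\in\partial}\theta_p=m_\partial+w_\partial+\sum_{c\text{ on }\partial}\beta_c .
\end{equation}
In particular $\Theta\ge v$.

A \emph{first chord} of a chain is a straight initial part of it made of whole sides. A \emph{last chord} is defined likewise. For a chord or side $A$, write $|A|$ for its length and $\pi\phi_A$ for the argument of its period. Then $\phi_A$ is real analytic near $\sigma$. At $\sigma$, where the sides of $A$ are collinear,
\begin{equation}\label{eq:chord}
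d\phi_A=\sum_{s\subset A}\frac{|s|}{|A|}\,d\phi_s,\qquad d\phi_s(\xi)=\frac1\pi\Im\frac{\xi(s)}{Z(s)} .
\end{equation}
Let $A$ be a first chord of the chain leaving $p$, and $B$ a last chord of the chain arriving at $p$. Put $\theta_{A,B}=\phi_B-\phi_A+\mathrm{const}$, with the constant chosen so that $\theta_{A,B}(\sigma)=\theta_p(\sigma)$.

\begin{lemma}\label{lem:local}
Near $\sigma$ the chains vary continuously, and $\theta_p=\max_{A,B}\theta_{A,B}$. A chain $c$ that is straight at $\sigma$ stays straight exactly where $\phi_A\ge\phi_c$ for all its proper first chords $A$. It is a single saddle connection exactly where these inequalities are strict.
\end{lemma}
\begin{proof}
Under a small deformation the edges remain saddle connections. The new chain is obtained by pulling the old one tight inside its component of the complement. Corners with exterior angle greater than $\pi$ survive. A maximal straight part becomes an almost straight broken line, and is replaced by the right-hand boundary of its convex hull. So the new chain starts in the direction $\min\phi_A$ and ends in the direction $\max\phi_B$. The inequality $\phi_A\ge\phi_c$ says that the endpoint of $A$ lies on, or to the left of, the segment joining the ends of $c$.
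\end{proof}

\section{Contraction}

\subsection{The largest angle}

\begin{proposition}\label{pp:angle}
If $\Theta(\sigma)\ge1$, then $\gldim\sigma=\Theta(\sigma)$. Otherwise $\surf$ is a disk and $\gldim\sigma<1$. In both cases the supremum defining $\gldim\sigma$ is attained.
\end{proposition}
\begin{proof}
Let $C,E$ be stable, with $C$ on a closed geodesic. We have $\Hom(C,E)=\Hom(E,\mathbb SC)^*$ and $\Hom(E,C)=\Hom(\mathbb S^{-1}C,E)^*$. By Theorem~\ref{thm:known}(4), a morphism from or to $C$ therefore raises the phase by at most $1$. By Theorem~\ref{thm:known}(3), a morphism between saddle connections raises it by less than $1$ or by at most $\Theta$, and the widest sector raises it by exactly $\Theta$. This settles the case $\Theta\ge1$.

If $\Theta<1$, then $v<1$ and $\surf$ is a disk. A disk has no closed geodesics and finitely many saddle connections. So finitely many phase differences occur, all less than $1$.
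\end{proof}

For $x\ge1$ we thus have $\Stab_{\le x}=\{\Theta\le x\}$ and $\Stab_{<x}=\{\Theta<x\}$. By Lemma~\ref{lem:local}, $\Theta$ is locally a maximum of finitely many analytic functions. Its one-sided derivative
\[
\Theta'(\sigma;\xi)=\max\{d\theta_{A,B}(\xi)\mid\theta_{A,B}(\sigma)=\Theta(\sigma)\}
\]
is therefore convex in $\xi$ and upper semicontinuous in $(\sigma,\xi)$.

\begin{definition}
We call $\sigma$ \emph{regular} if $\Theta'(\sigma;\xi)<0$ for some $\xi$.
\end{definition}

\begin{lemma}\label{lem:arc}
A regular $\sigma$ with $\gldim\sigma\ge1$ is the initial point of an embedded analytic arc, on whose interior $\gldim$ is analytic with negative derivative.
\end{lemma}
\begin{proof}
Take the arc $Z+t\xi$, $0\le t<\epsilon$, where $\Theta'(\sigma;\xi)<0$. For small $\epsilon$, the function $\Theta$ agrees on it with a single $\theta_{A,B}$. This function is $\gldim$, unless $\surf$ is a disk and $\gldim\sigma=1$. In that case $\Theta\le\gldim<1$ for $t>0$. There the core is a convex polygon, and $\gldim$ is the maximum of finitely many phase differences, each analytic on $[0,\epsilon)$. After shrinking $\epsilon$ it agrees with one of them, which is non-constant and tends to $1$ from below as $t\to0$. Shrink $\epsilon$ once more.
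\end{proof}

\subsection{A complete flow in any genus}

\begin{lemma}\label{lem:strip}
There is a constant $C$, depending only on $(\surf,\Y)$, with the following property. Let $\sigma\in\Stab\D$ and let $f\colon\RR/\ZZ\to[-L,L]$ be $L$-Lipschitz. Then there is a tangent vector $\xi$ with $\|\xi\|_\sigma\le CL$ and $d\phi_s(\xi)=f(\phi_s)$ for every side $s$.
\end{lemma}
\begin{proof}
The number of sides is bounded. After rotating $X$ and translating $f$, we may therefore assume that no saddle connection is horizontal and that the numbers $t_s=\cot\pi\phi_s$ are bounded by a constant depending only on $(\surf,\Y)$. Define $G(t)=\pi(1+t^2)f(\phi)$ for $t=\cot\pi\phi$. On the bounded range of $t$ in question, both $G$ and its Lipschitz constant are $O(L)$.

With finitely many exceptions, a maximal horizontal segment of $K$ has its ends in the interior of two sides $s,s'$. Assign to it the number $u\in\CC$ for which the affine function $t\mapsto t\Im u-\Re u$ agrees with $G$ at $t_s$ and $t_{s'}$. If $t_s=t_{s'}$, take $u$ real. Then $|u|\le CL$.

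Since $u$ is constant along leaves, the form $u\Im dz$ on $K$ is closed. Its periods define a tangent vector $\xi$ with $\|\xi\|_\sigma\le CL$. Along a side $s$ we have $dz=(t_s+i)\Im dz$. So $\xi(s)/Z(s)$ is the mean over $s$ of $u/(t_s+i)$, and
\[
\Im\frac{u}{t_s+i}=\frac{t_s\Im u-\Re u}{1+t_s^2}=\pi f(\phi_s).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:flow}
Let $1\le x\le y$ with $[x,y]\cap\Lambda=\emptyset$. There is a complete smooth vector field on $\Stab\D$ along which $\Theta'\le0$ everywhere and $\Theta'\le-\frac12$ on $\Theta^{-1}[x,y]$. Hence every point of $\Theta^{-1}[x,y]$ is regular, and $\Stab_{\le x}$ is a strong deformation retract of $\Stab_{\le y}$. If $\surf$ is not a disk and $\Stab\D\ne\emptyset$, then $\gd\D\in\Lambda$.
\end{theorem}
\begin{proof}
Let $\varrho$ be the distance on $\RR/\ZZ$. Choose $L$ such that $L\varrho(kh,0)\ge\aleph$ for all $h\in[x,y]$ and $1\le k\le\aleph$.

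Suppose that $\Theta(\sigma)=h\in[x,y]$. Let $\mathcal A\subset\RR/\ZZ$ be the set of values $\phi_s$, where $s$ is the first side at a point $p$ with $\theta_p=h$. It has at most $\aleph$ elements. Put
\[
f(t)=\inf\Big\{-k+L\sum_{j=1}^k\varrho(\alpha_j+h,\alpha_{j+1})\ \Big|\ k\ge1,\ \alpha_1,\dots,\alpha_k\in\mathcal A,\ \alpha_{k+1}=t\Big\}.
\]
If $k>\aleph$, then $\alpha_i=\alpha_j$ for some $i<j\le k$ with $j-i\le\aleph$. Deleting $\alpha_i,\dots,\alpha_{j-1}$ changes the expression by at most $(j-i)-L\varrho((j-i)h,0)\le0$. So we may restrict to $k\le\aleph$. Thus $f$ is $L$-Lipschitz and $|f|\le L$. Appending $\alpha$ to a sequence shows that
\[
f(\alpha+h)\le f(\alpha)-1\qquad(\alpha\in\mathcal A).
\]
Take $\xi$ from Lemma~\ref{lem:strip}. If $\theta_{A,B}(\sigma)=h$, then $\phi_A\in\mathcal A$ and $\phi_B\equiv\phi_A+h$ modulo $\ZZ$. By \eqref{eq:chord}, $d\theta_{A,B}(\xi)=f(\phi_B)-f(\phi_A)\le-1$.

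Near $\sigma$, the constant field $\xi$ therefore satisfies $\Theta'\le-\frac12$ and $\|\xi\|\le2CL$. Both conditions are convex in $\xi$. Patch these fields, and the zero field on the complement of $\Theta^{-1}[x,y]$, by a partition of unity. The result has the stated properties, and it is complete because it is bounded.

A point of $\Stab_{\le y}$ reaches $\Stab_{\le x}$ within time $2(y-x)$. The time of arrival is continuous, since $\Theta$ strictly decreases across the level $x$. Flowing up to that time is the required retraction.

For the last claim, note that $\gd\D\ge1$ and that $\Lambda$ is closed and contains $1$. If $\gd\D\notin\Lambda$, we could choose $x<\gd\D<y$ as above and retract a non-empty set onto the empty set.
\end{proof}

\subsection{Critical points in genus zero}
For the rest of this section $g=0$. What matters is that the boundary loops then generate $H_1(\surf)$.

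\begin{lemma}\label{lem:stress}
Fix $\sigma$, and let $\rho$ assign a real number to each side. Suppose that
\begin{enumerate}
\item $\rho$ is non-increasing along each chain, and $\rho\le0$ on the chain leaving $p$ if $\theta_p=0$;
\item $\sum\rho_s|s|=0$ over the chains of each boundary component;
\item $\sum_s\rho_s|s|\,d\phi_s=0$ at $\sigma$.
\end{enumerate}
Then $\rho=0$.
\end{lemma}
\begin{proof}
A tangent vector $\xi$ is the same as a family of complex numbers $r_\gamma=\xi(\gamma)/Z(\gamma)$, one for each edge, subject to
\[
\sum_{\gamma\subset\partial T}r_\gamma\int_\gamma dz=0\qquad\text{for each triangle }T.
\]
By (3), the complex linear form $\sum\rho_s|s|r_s$ is real on this space, so it vanishes there. It is therefore a linear combination of the triangle relations, say with coefficients $\kappa_T$. Define $\omega$ to be $\kappa_T\,dz$ on each triangle $T$, and $\rho_s$ times arc length along each side $s$. Comparing the coefficients of $r_\gamma$ shows that the two definitions of $\omega$ along an edge $\gamma$ agree. So $\omega$ is a closed form on $K$. By (2) its periods vanish, and $\omega=dW$ for a continuous $W\colon K\to\CC$. Along each chain $\Im W$ is constant, and by (1) $\Re W$ is concave.

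Suppose that $\kappa_T\ne0$. Let $F$ be the union of the triangles that can be reached from $T$ by crossing edges. Then $W|_F$ is a local homeomorphism away from the chains. So $W(F)$ is a compact set with non-empty interior whose frontier lies in finitely many horizontal lines, which is absurd. Hence $W$ is constant on each triangle, and we may take it to be real.

If $\rho\ne0$, there is a vertex $p$ where $W$ is minimal and an edge $\gamma$ along which $W$ increases away from $p$. This edge carries no triangle, so it carries two sides. A concave function with an interior minimum is constant. Hence the side that leaves $p$ is the first of its chain, and the side that arrives at $p$ is the last of its chain. So $\theta_p=0$, while $\rho>0$ on the side that leaves $p$. This contradicts (1).
\end{proof}

Fix $x\ge\max\{1,v\}$. Call a boundary component \emph{critical} if $1+w_\partial/m_\partial=x$; there are none unless $x=v$. By \eqref{eq:GB}, the bounds $\theta_p\le x$ on a critical component are equivalent to all its chains being straight and all its $\theta_p$ being equal to $x$. Let $U_x\subset\Stab_{\le x}$ be the set where
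\begin{itemize}
\item each chain of a critical component is a single saddle connection, and
\item $\theta_p<x$ on the other components.
\end{itemize}
For $x>v$ this is just $\Stab_{<x}$.

\begin{proposition}\label{pp:manifold}
$\Stab_{\le x}$ is a topological manifold with boundary, and its interior is $U_x$. If $x>v$, then every $\sigma$ with $\Theta(\sigma)=x$ is regular.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:local}, near one of its points $\sigma$ the set $\Stab_{\le x}$ is defined by the following conditions.
\begin{itemize}
\item[(a)] $\theta_{A,B}-x=0$, where $A,B$ are the whole chains at a point $p$ of a critical component. These functions sum to zero over the component, so we omit one $p$ on each.
\item[(b)] $\phi_c-\phi_A\le0$, where $A$ is a proper first chord of a chain $c$ of a critical component.
\item[(c)] $\theta_{A,B}-x\le0$, where $A,B$ are chords at a point $p$ of another component with $\theta_p(\sigma)=x$.
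\end{itemize}
All of them are equalities at $\sigma$, and $U_x$ is the locus where (b) and (c) are strict.

Suppose that a linear combination of the differentials of these functions vanishes at $\sigma$, with non-negative coefficients in (b) and (c). We claim that it is trivial. For a chord $A$, let $\chi_A$ be the function equal to $1/|A|$ on the sides of $A$ and to $0$ on the other sides. Let $\rho$ be the corresponding combination of the functions $\chi_A-\chi_B$ in (a), (c) and $\chi_A-\chi_c$ in (b). It satisfies (3) of Lemma~\ref{lem:stress} by \eqref{eq:chord}, and (2) because $\sum_s\chi_A(s)|s|=1$. It satisfies (1) because $\chi_A$ and $-\chi_B$ are non-increasing along their chains, and first chords occur only at points with $\theta_p=x\ne0$. So $\rho=0$.

A proper chord with a positive coefficient would make $\rho$ non-constant on its chain. Hence only whole straight chains occur. The coefficients in (b) vanish, and each point $p$ carries a single coefficient $a_p$, taken to be zero if $p$ does not occur. On the chain from $p$ to $p'$, the equation $\rho=0$ gives $a_p=a_{p'}$. So $a_p$ is constant on each component. On a critical component it is zero, because one point was omitted. On any other component, $a_p>0$ would make all chains straight and all $\theta_p$ equal to $x$, and \eqref{eq:GB} would make the component critical. This proves the claim.

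It follows that (a) defines a submanifold $M$. By Gordan's theorem of the alternative, there is a vector $\xi$ tangent to $M$ on which all the differentials in (b) and (c) are negative. Take $\xi$ as the last coordinate direction on $M$. By the implicit function theorem, each inequality says that the last coordinate is at least a continuous function of the others. So $\Stab_{\le x}$ is locally either $M$ or the closed region above a continuous graph, and in the second case $U_x$ is the open region. If $x>v$, only (c) occurs, and $\xi$ shows that $\sigma$ is regular.
\end{proof}

\subsection{The main result in genus zero}

\begin{proposition}\label{pp:contract}
$U_x$ is non-empty and weakly contractible.
\end{proposition}
\begin{proof}
Let $Q$ consist of $N$ interior points on each boundary arc of each non-critical component, and put $R=\Y\cup Q$. Let $\Delta$ be the convex set of $\vartheta\in\RR_{>0}^R$ such that
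\begin{itemize}
\item $\sum_{q\in R\cap\partial}(1-\vartheta_q)=-w_\partial$ for each component $\partial$;
\item $\vartheta_q\le1$ for $q\in Q$;
\item for $p\in\Y$, $\vartheta_p=x$ on the critical components and $\vartheta_p<x$ on the others.
\end{itemize}
For large $N$ it is non-empty. Indeed, on a non-critical $\partial$ give all marked points one value in $(\max\{0,1+w_\partial/m_\partial\},x)$, and share the remaining positive turning equally among the points of $Q\cap\partial$. Let $\Poly_N$ be the space of pairs $(P,\phi)$, where $P$ is a polygon with angles in $\Delta$ and $\phi\in\RR$. By Lemma~\ref{lem:SC} and \eqref{eq:PH},
\[
\Poly_N\cong\Teich(\surf,R)\times\Delta\times\RR_{>0}\times\RR,
\]
which is contractible.

\emph{From polygons to stability conditions.} Let $(P,\phi)\in\Poly_N$. The holonomy of $P$ round each boundary loop is $\pm1$, so $P$ has parallel line fields. They have the same boundary winding numbers as $\lambda$, and so are homotopic to $\lambda$. Both steps use $g=0$. Choose the line field and the homotopy so that a fixed graded boundary segment has phase $\phi$.

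Attach a half-infinite strip to each boundary segment of $P$. At $q\in Q$, fill the gap between the two strips with a sector of angle $\pi(1-\vartheta_q)$. At $p\in\Y$, attach a sector of infinite angle to each of the two strips. The result is a flat surface of type $\gms$, which depends continuously on $(P,\phi)$. A geodesic that leaves $P$ never returns. So the core lies in $P$, and $\theta_p\le\vartheta_p$. The boundary segments of a critical component are saddle connections, and they are its chains. We have thus defined a continuous map $\Pi\colon\Poly_N\to U_x$. In particular $U_x\ne\emptyset$.

\emph{From stability conditions to polygons.} Let $\Xi\subset U_x$ be compact. We lift $\Xi$ continuously through $\Pi$ for large $N$. Choose $\epsilon\in(0,\frac12)$ such that $\theta_p+2\epsilon<x$ on the non-critical components. Choose $\delta>0$ such that every saddle connection is longer than $2\delta\cot\pi\epsilon$. Both choices can be made uniformly on $\Xi$.

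Let $c$ be a chain of a non-critical component. In its component of $X\setminus K$, the curve at distance $\delta$ from $c$ is convex. From each end of $c$, draw the segment that makes the angle $\pi\epsilon$ with $c$, up to this curve. Divide the part of the curve between the two segments into $N-1$ arcs of equal length. We take $N$ so large that these are shorter than $\delta$ throughout $\Xi$. Replace each arc by the straight segment joining its endpoints. We obtain a broken line with $N$ inner vertices that joins the ends of $c$, never turns right, and meets $K$ only at its ends. Let $P$ be the union of $K$ with the regions between these chains and their broken lines.

Then $P$ is a surface. Indeed, a chain with an inner vertex is non-critical, so all the finite exterior sectors at a marked point have been filled near that point. Also, no edge has critical chains on both sides, since $\theta_p=0$ would hold at its ends. The angle of $P$ at a marked point is $\pi x$ on a critical component and $\pi(\theta_p+2\epsilon)$ on the others. So the angles of $P$ lie in $\Delta$. With the marking and the phase $\phi$ inherited from $X$, we have $\Pi(P,\phi)=\sigma$. By Lemma~\ref{lem:local} the vertices of $P$ move continuously with $\sigma$, and hence so do $\phi$ and the edge lengths of a triangulation of $P$.

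Thus the inclusion of any compact subset of $U_x$ factors through a contractible space.
\end{proof}

\begin{theorem}\label{thm:planar}
Let $\surf$ have genus zero.
\begin{enumerate}
\item If $1\le\gldim\sigma\notin\VC$, then $\sigma$ is regular.
\item If $\max\{1,v\}\le x<y\le\infty$, then $\Stab_{\le x}$ is contractible and is a strong deformation retract of $\Stab_{\le y}$ and of $\Stab_{<y}$.
\item If $\surf$ is not a disk, then $\gd\D=v\in\VC$, and this value is attained.
\end{enumerate}
In particular, \textup{(Q4)} holds unless $y=v$.
\end{theorem}
\begin{proof}
In (1) we have $\Theta(\sigma)>v$, because $\Theta\ge v$ and either $v\in\VC$ or $v<1$. So Proposition~\ref{pp:manifold} applies. Part (3) follows from $\gldim=\Theta\ge v$ and $U_v\ne\emptyset$.

For (2), recall that a metrizable manifold with boundary is an absolute neighbourhood retract \cite{Hu}, and is homotopy equivalent to its interior \cite{Bro}. By Propositions~\ref{pp:manifold} and~\ref{pp:contract}, the three spaces are therefore contractible absolute neighbourhood retracts, that is, absolute retracts. For $y=\infty$ we use here that $\Stab\D$ is the increasing union of the open sets $U_h$, $h>x$. Now let $M_0$ be a closed subset of $M$, both being absolute retracts. The identity of $M_0$ extends to a retraction $r\colon M\to M_0$. The map on $(M\times\{0,1\})\cup(M_0\times[0,1])$ given by the identity, $r$ and the constant homotopy then extends over $M\times[0,1]$. This is a strong deformation retraction.

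Finally, suppose that $1\le x<y\ne v$ and $(x,y)\cap\VC=\emptyset$. Either $x\ge v$ and (2) applies, or $y<v$ and both sets are empty.
\end{proof}

\section{Examples}
In each example we specify the core and its exterior angles. The flat surface is obtained by attaching strips and sectors as in Section~\ref{sec:core}.

\subsection{An annulus}
The first example shows why (Q3) must be read one-sidedly, even in genus zero.

\begin{example}\label{ex:annulus}
Let $K$ be a cycle of three edges, with no triangle, through the points $p_1,p_2,q$. At each vertex let the two edges enclose the angle $2\pi$. Put this angle on one side of the cycle at $p_1$ and $p_2$, and on the other side at $q$. Then $\surf$ is an annulus with $p_1,p_2$ on one component $\partial$, and $\theta_{p_1}=\theta_{p_2}=\theta_q=2$. By \eqref{eq:GB}, $w_\partial=1$. So $\VC=\{3/2\}$ and $\gldim\sigma=2\notin\VC$.

Near $\sigma$ the core remains such a cycle and the three angles are analytic. Equation \eqref{eq:GB} for $\partial$ reads
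\[
\theta_{p_1}+\theta_{p_2}-\theta_q=2 .
\]
If their maximum is differentiable at $\sigma$ along a smooth curve through $\sigma$, then the three derivatives coincide, and so they vanish. Hence $\sigma$ is a critical point on every submanifold without boundary through $\sigma$ on which $\gldim$ is differentiable. It is nevertheless regular, by Theorem~\ref{thm:planar}.
\end{example}

\subsection{A torus}
The second example shows that $\VC$ is not the right set of critical values in positive genus.

\begin{example}\label{ex:torus}
Fix an integer $d\ge3$. Take a flat cylinder with horizontal boundary circles, and identify the two ends of a vertical segment across it to a point $p$. Let the result be the core, with a single chain. This chain runs round one boundary circle, passes $p$ with exterior angle $d\pi$, and runs round the other circle. Then $\surf$ is an annulus with a band joining its two boundary circles, that is, a one-holed torus. It has $m_\partial=1$ and $w_\partial=2$, so $\VC=\{3\}$. This stability condition $\sigma_0$ has
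\[
\gldim\sigma_0=\theta_p=1+d+1=d+2 .
\]

Near $\sigma_0$ the cylinder persists and its boundary circles stay parallel. By Lemma~\ref{lem:local}, $\gldim$ is constant near $\sigma_0$. So (Q3) fails, even one-sidedly. The proof of \cite[Thm.~5.15]{Q2} takes the classes of the outermost saddle connections to be linearly independent, whereas here they agree up to sign.

Next we bound $\gldim$ on the whole of $\Stab\D$. For any $\sigma$, a saddle connection is a simple loop at $p$. If its two ends enclose the angle $k\pi$, then $k$ is a positive integer and the smoothed loop has winding number $\pm(k-1)$. The horizontal and vertical loops of $\sigma_0$ form a basis of $H_1(\surf)$, and their winding numbers are $0$ and $\pm d$.

Since $w_\partial=2$, the line field extends to the closed torus. There it is a map to $\RR\mathbb P^1$, and every essential simple closed curve is isotopic to a straight one. So the winding numbers of such curves are given by a homomorphism $H_1(\surf)\to\ZZ$, whose image is $d\ZZ$. For any $\sigma$ the edges of the core generate $H_1(\surf)$, so one of them has non-zero winding number. For this edge $k-1\ge d$, and thus $\gldim\sigma=\theta_p\ge k\ge d+1$. We conclude that
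\[
d+1\le\gd\D\le d+2 .
\]
So (Q5) fails. So does (Q4), for $x=7/2$ and $y=d+2$: the interval $[x,y]$ misses $\VC$, but $\Stab_{\le x}$ is empty and $\Stab_{\le y}$ contains $\sigma_0$. Since $d$ is arbitrary, no finite set depending only on $g$ and the pairs $(m_\partial,w_\partial)$ can replace $\Lambda$ in Theorem~\ref{thm:flow}.
\end{example}

\end{document}
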